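\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\aF}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cshift}{\widetilde{\Sigma}}
\newcommand{\bshift}{\bar{\Sigma}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the shift theorem for $\VI$-modules}
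\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbf{k}$ be a noetherian ring in which the prime power $q$ is a unit. Nagpal's shift theorem says that a finitely generated $\mathrm{VI}$-module over $\mathbf{k}$ becomes semi-induced after a large enough shift. We prove it by one short induction, using only linear algebra, the snake lemma and averaging over a finite group. Local cohomology is not used. The local noetherianity of $\mathrm{VI}$-modules over $\mathbf{k}$, which the original proof assumes, is obtained as a corollary. The argument also applies to modules presented in finite degrees, even when $\mathbf{k}$ is not noetherian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bk$ be a commutative ring and let $\aF$ be the field with $q$ elements. Write $\VI$ for the category whose objects are the finite dimensional $\aF$-vector spaces and whose morphisms are the linear injections. A {\bf $\VI$-module} is a functor $M$ from $\VI$ to $\bk$-modules. It packages representations $M(\aF^n)$ of all the groups $\GL_n(\aF)$ into one object. We are interested in non-describing characteristic, that is, in rings $\bk$ in which $q$ is a unit.

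The easiest $\VI$-modules are the {\bf induced} ones, which are freely generated by representations of the groups $\GL_n(\aF)$. Next come the {\bf semi-induced} ones, which are built from these by finitely many extensions (see \S\ref{sec:induced}). For a vector space $X$, the {\bf shift} $\Sigma^X M$ is the $\VI$-module $Z \mapsto M(X+Z)$, where $+$ denotes direct sum. The purpose of this paper is to give an elementary and self-contained proof of the following theorem of Nagpal \cite[Theorem~1.2]{VI1}.

\begin{theorem}[The shift theorem]
\label{intro:shift}
Let $\bk$ be a noetherian ring in which $q$ is a unit. If $M$ is a finitely generated $\VI$-module, then $\Sigma^X M$ is semi-induced for all $X$ of sufficiently large dimension.
\end{theorem}

\subsection{Idea behind the proof}
Suppose that $M$ is generated in degrees $\le d$. Let $\cshift^X M(Z)$ be the coinvariants of $M(X+Z)$ under the unipotent group $\Hom(X,Z)$. There is a natural map $M \to \cshift^X M$, whose kernel is torsion and whose cokernel is generated in degrees $<d$.

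The main point is that, for large $X$, the module $\cshift^X M$ is induced modulo a submodule generated in degrees $<d$. To see why, write $M$ as a quotient of an induced module. A relation then has one component for each subspace of dimension at most $d$. In $\cshift^X M$, modulo lower degrees, each $d$-dimensional component of a relation becomes a relation on its own once $X$ is large. These components lie in a fixed finitely generated $\bk$-module, so a single $X$ works for all of them.

Thus, up to torsion, $M$ differs from an induced module by two modules generated in degrees $<d$, and we can induct on $d$. The induction also shows that the torsion vanishes in large degrees, so we do not have to know this beforehand.

\subsection{Some consequences}
Since we do not assume that submodules of finitely generated modules are finitely generated, we obtain a proof of this fact in non-describing characteristic (Corollary~\ref{cor:noetherian}). We also recover the remaining assertions in the detailed form of Nagpal's theorem \cite[Theorem~4.38]{VI1}, which concern his modified shift $\bshift$ and a finite complex of semi-induced modules (Theorem~\ref{thm:complex}). Finally, a small change in the proof gives the following extension, a possibility raised by Gan and Li in \cite[\S 3]{GL}.

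\begin{theorem}[Modules presented in finite degrees]
\label{intro:presented}
Let $\bk$ be any commutative ring in which $q$ is a unit. Suppose that the $\VI$-module $M$ has a presentation with generators in degrees $\le d$ and relations in degrees $\le r$, where $r \ge d$. Then $\Sigma^X M$ is semi-induced whenever $\dim X \ge (d+1)r$.
\end{theorem}

\subsection{Relations to other works}
The only earlier proof of Theorem~\ref{intro:shift} that we know is the one in \cite{VI1}. The later papers \cite{GL, GT, Ga} take the theorem as an input. Nagpal's proof characterizes semi-induced modules by the vanishing of local cohomology. For this it shows, by means of an identity in a group algebra, that $\bshift$ commutes with the torsion functor and preserves its acyclic objects. It also uses the fact that the cokernel of an injection of semi-induced modules is semi-induced, as well as the noetherianity theorem of Putman--Sam \cite{PS} and Sam--Snowden \cite{SS}. None of these ingredients is needed here.

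We do borrow two ideas. The first is to take unipotent coinvariants of the shift, which is due to Nagpal. Our $\cshift^X$ is a slight variant of his functor, and Lemmas~\ref{lem:shift}, \ref{lem:kernel} and~\ref{lem:cshift} are versions of elementary facts in \cite[\S\S 4.1--4.2]{VI1} and \cite[\S 2]{GL}. The second is the ascending chain in Proposition~\ref{prop:top}. It is modeled on the proof of noetherianity for $\FI$-modules by Church, Ellenberg, Farb and Nagpal \cite{CEFN}, whose techniques also underlie the shift theorem for $\FI$-modules \cite[Theorem~A]{FI}. That argument does not carry over directly to $\Sigma^X$, because the number of top degree generators of $\Sigma^X M$ can grow with $X$. Our contribution is the observation that it does carry over to $\cshift^X$, and that this alone implies the theorem for $\Sigma^X$.

Proposition~\ref{prop:exact} is also known. It is usually deduced from a homological characterization of semi-induced modules; see \cite[\S 3]{VI1}, and \cite{LY, Ra} for $\FI$-modules. We give a direct argument. No proof below relies on any of the papers cited.

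\subsection{Further comments and questions}
In the proof of Theorem~\ref{intro:shift}, the hypothesis on $q$ enters only in Lemma~\ref{lem:kernel}. It is needed there. If $\bk = \aF$ and $M(Z) = Z$, then the map $M \to \cshift^X M$ is zero for $X \neq 0$, although every morphism of $\VI$ acts injectively on $M$.

For finitely generated modules over a noetherian ring, Gan and Li \cite[Theorem~1.1]{GL} deduce from the shift theorem that $\dim X \ge d+r$ suffices. This linear bound is better than the quadratic one in Theorem~\ref{intro:presented}.

\begin{question}
Can the induction below be arranged to give the bound $d+r$ directly?
\end{question}

\subsection{Outline of the paper}
Notation is fixed in \S\ref{sec:overview}. In \S\ref{sec:induced} we prove the one formal property of semi-induced modules that we use. Theorem~\ref{intro:shift} is proved in \S\ref{sec:shift}, and the consequences are derived in \S\ref{sec:consequences}.

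\section{Overview of $\VI$-modules}
\label{sec:overview}

\subsection*{Notation}
All vector spaces are finite dimensional over $\aF$. The commutative ring $\bk$ is arbitrary unless we say otherwise. Let $\VB$ be the category of vector spaces and linear isomorphisms. A {\bf $\VB$-module} is a functor from $\VB$ to $\bk$-modules, so every $\VI$-module has an underlying $\VB$-module. If $V$ is a $\VB$-module, then $V_i$ denotes the $\VB$-module that agrees with $V$ on spaces of dimension $i$ and is zero on all others. We let $\deg V$ be the supremum of the $i$ with $V_i \ne 0$, and we put $\deg 0 = -1$.

\subsection*{Degree of generation}
For a $\VI$-module $M$, let $M_{\preceq i}$ be the submodule generated by the elements of degree at most $i$. Thus $M_{\preceq i}(Z)$ is the sum of the images of $M(A) \to M(Z)$ over the subspaces $A \subset Z$ with $\dim A \le i$. Let $t_0(M)$ be the least $d \ge -1$ with $M = M_{\preceq d}$, or $\infty$ if there is none. The condition $t_0 \le d$ passes to quotients and to extensions.

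The morphism sets of $\VI$ are finite. Hence $M$ is finitely generated if and only if $t_0(M) < \infty$ and each $M(Z)$ is a finitely generated $\bk$-module.

\section{Induced and semi-induced modules}
\label{sec:induced}

The $\VI$-module {\bf induced} from a $\VB$-module $V$ is
\[ \cI(V)(Z) = \bigoplus_{A \subset Z} V(A), \]
where $A$ runs over the subspaces of $Z$, and an injection $f$ acts by the isomorphisms $V(A) \to V(f(A))$. We write $y_A \in V(A)$ for the $A$-component of an element $y$. The functor $\cI$ is exact, and $t_0(\cI(V)) = \deg V$. If $M$ is a $\VI$-module, then a map of $\VB$-modules $V \to M$ extends uniquely to a map of $\VI$-modules $\cI(V) \to M$. In particular, if $t_0(M) \le d$ then $M$ is a quotient of $\cI(M_0 \oplus \dots \oplus M_d)$.

A $\VI$-module is {\bf semi-induced} if it has a finite filtration with successive quotients of the form $\cI(V)$, where $\deg V < \infty$.

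\begin{proposition}
\label{prop:exact}
Let $0 \to K \to M \to N \to 0$ be an exact sequence with $N$ semi-induced. Then:
\begin{enumerate}
\item $t_0(K) \le t_0(M)$.
\item $K$ is semi-induced if and only if $M$ is semi-induced.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $\VI$-module $Q$, let $\epsilon_i \colon \cI(Q_i) \to Q$ be the natural map, and put $\gr^i Q = Q_{\preceq i}/Q_{\preceq i-1}$. The module $\gr^i Q$ is generated in degree $i$, which means that $\epsilon_i$ is surjective for it. Call $Q$ \emph{standard} if $t_0(Q) < \infty$ and $\epsilon_i$ is an isomorphism for $\gr^i Q$, for every $i$. Standard modules are semi-induced, and $\cI(V)$ is standard if $\deg V < \infty$. It is enough to prove the proposition with ``standard'' in place of ``semi-induced'' throughout. Indeed, standard modules are then closed under extensions, so the two notions agree.

Assume therefore that $N$ is standard, and put $K^i = K \cap M_{\preceq i}$. For each $i$ the map $M_{\preceq i} \to N_{\preceq i}$ is surjective with kernel $K^i$, so we have exact sequences
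\[ 0 \to K^i/K^{i-1} \to \gr^i M \to \gr^i N \to 0. \]
Now $\epsilon_i$ is a natural transformation between exact functors, and it is an isomorphism for $\gr^i N$. By the snake lemma, it has the same kernel and cokernel for $K^i/K^{i-1}$ as for $\gr^i M$. The cokernel is zero, so $K^i/K^{i-1}$ is generated in degree $i$. By induction on $i$ we get $K^i \subset K_{\preceq i}$, and the opposite inclusion is clear. This proves (a). It also shows that $K^i/K^{i-1} = \gr^i K$, so the equality of the kernels proves (b).
\end{proof}

\section{The shift theorem}
\label{sec:shift}

From now on, $q$ is a unit in $\bk$.

\subsection{The ordinary shift}
The functor $\Sigma^X$ is exact, and up to isomorphism it depends only on $\dim X$. We write $\Sigma^m$ for $\Sigma^{\aF^m}$, so that $\Sigma^m \Sigma^n \cong \Sigma^{m+n}$.

\begin{lemma}
\label{lem:shift}
The functor $\Sigma^X$ preserves semi-induced modules. For every $\VI$-module $M$,
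\[ t_0(\Sigma^X M) \le t_0(M) \le t_0(\Sigma^X M) + \dim X. \]
\end{lemma}

\begin{proof}
Sort the subspaces $B \subset X+Z$ by their projection $A$ to $Z$. This gives $\Sigma^X \cI(V) = \cI(V')$, where $V'(A)$ is the direct sum of the $V(B)$ over the subspaces $B \subset X+A$ that project onto $A$. Clearly $\deg V' \le \deg V$. The first assertion and the first inequality follow by exactness.

If $t_0(\Sigma^X M) \le e$, then $M(X+Z)$ is spanned by the images of the $M(X+A)$ with $A \subset Z$ and $\dim A \le e$. Every space of dimension at least $\dim X$ is isomorphic to some $X+Z$, so the second inequality follows.
\end{proof}

In particular, if $\Sigma^m M$ is semi-induced, then so is $\Sigma^n M$ for all $n \ge m$.

\begin{corollary}
\label{cor:generation}
If $0 \to K \to M \to N \to 0$ is exact and $\Sigma^m N$ is semi-induced, then $t_0(K) \le t_0(M) + m$.
\end{corollary}

\begin{proof}
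Lemma~\ref{lem:shift} and Proposition~\ref{prop:exact}(a) give $t_0(K) - m \le t_0(\Sigma^m K) \le t_0(\Sigma^m M) \le t_0(M)$.
\end{proof}

\subsection{The coinvariant shift}
The additive group $\Hom(X,Z)$ of all linear maps acts on $X+Z$ by $u \cdot (x,z) = (x, z+u(x))$. For a $\VI$-module $M$, we take coinvariants and set
\[ \cshift^X M(Z) = M(X+Z)_{\Hom(X,Z)}. \]
If $f \colon Z \to Z'$ is an injection, then $\id_X + f$ intertwines the action of $u$ with that of $fu$. Hence $\cshift^X M$ is a quotient $\VI$-module of $\Sigma^X M$. The functor $\cshift^X$ is right exact, and the inclusions $Z \subset X+Z$ define a natural map $\iota \colon M \to \cshift^X M$.

\begin{lemma}
\label{lem:kernel}
Let $T$ be the kernel of $\iota \colon M \to \cshift^X M$. Then $T(Z) = 0$ whenever $\dim Z \ge t_0(T) + \dim X$.
\end{lemma}

\begin{proof}
Let $v \in T(A)$. The group $\Hom(X,A)$ fixes $A$ pointwise, so the image of $v$ in $M(X+A)$ is invariant. The order of this group is a power of $q$, so averaging shows that the invariants inject into the coinvariants. Thus $v$ maps to zero in $M(X+A)$. Any injection $A \to Z$ with $\dim Z \ge \dim A + \dim X$ factors through $X+A$, and therefore kills $v$. Apply this to the generators of $T$.
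\end{proof}

\begin{lemma}
\label{lem:cshift}
Let $V$ be a $\VB$-module with $\deg V \le d$, where $d \ge 0$. Then
\[ \cshift^X \cI(V) = \cI(V) \oplus \cI(V'') \quad \text{with } \deg V'' < d. \]
The inclusion of the first summand is $\iota$. The projection onto it takes the class of $y \in \cI(V)(X+Z)$ to $(y_A)_{A \subset Z}$.
\end{lemma}

\begin{proof}
The group $\Hom(X,Z)$ permutes the summands $V(B)$ of $\cI(V)(X+Z)$. It changes neither the intersection $A = B \cap Z$ nor the projection $Y \subset X$ of $B$. Choose a linear section $x \mapsto (x,s(x))$ of $B \to Y$. Any extension of $-s$ to $X$ carries $B$ to $Y+A$. Hence the subspaces $Y+A$ form a set of orbit representatives. The stabilizer of $Y+A$ consists of the $u$ with $u(Y) \subset A$, and it acts on $Y+A$ through its quotient $\Hom(Y,A)$. It follows that
\[ \cshift^X \cI(V)(Z) = \bigoplus_{A \subset Z} \ \bigoplus_{Y \subset X} V(Y+A)_{\Hom(Y,A)}. \]
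This is natural in $Z$, since $\id_X + f$ carries $Y+A$ to $Y+f(A)$. The terms with $Y = 0$ come from the subspaces $B \subset Z$, each of which is fixed pointwise, and they form $\cI(V)$. The other terms form $\cI(V'')$, where $V''(A) = \bigoplus_{Y \neq 0} V(Y+A)_{\Hom(Y,A)}$. This vanishes if $\dim A \ge d$.
\end{proof}

The next proposition is the main step.

\begin{proposition}
\label{prop:top}
Let $\bk$ be noetherian, and let $M$ be finitely generated with $t_0(M) \le d$, where $d \ge 0$.
\begin{enumerate}
\item For every $X$, the cokernel $C$ of $\iota \colon M \to \cshift^X M$ is finitely generated, and $t_0(C) < d$.
\item If $\dim X$ is large, then there is an exact sequence
\[ 0 \to L \to \cshift^X M \to \cI(E) \to 0 \]
in which $L$ is finitely generated, $t_0(L) < d$ and $\deg E \le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M = \cI(V)/K$, where $\deg V \le d$ and $V(\aF^d)$ is a finitely generated $\bk$-module. Let $\widetilde{K}$ be the image of $\Sigma^X K$ in $\cshift^X \cI(V)$. By right exactness and Lemma~\ref{lem:cshift},
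\[ \cshift^X M = \bigl(\cI(V_d) \oplus P\bigr)/\widetilde{K}, \qquad \text{where } P = \cI(V_0 \oplus \dots \oplus V_{d-1} \oplus V''), \]
and $C$ is a quotient of $\cI(V'')$. Let $L$ be the image of $P$ in $\cshift^X M$. Both $C$ and $L$ are generated in degrees $<d$. Their values at $Z$ are subquotients of $M(X+Z)$, so both are finitely generated. This proves (a).

We have $(\cshift^X M)/L = \cI(V_d)/R$, where $R$ is the projection of $\widetilde{K}$ to $\cI(V_d)$. By Lemma~\ref{lem:cshift},
\[ R(Z) = \bigl\{ (y_A)_{A \subset Z,\ \dim A = d} \ : \ y \in K(X+Z) \bigr\}. \]
For a space $A$ of dimension $d$, put
\[ W^n(A) = \{ y_A : y \in K(\aF^n + A) \} \subset V(A). \]
Here $\aF^n + A$ may be replaced by any space containing $A$ with codimension $n$, since any two such spaces are isomorphic by a map that is the identity on $A$. The $W^n$ form an ascending chain of $\VB$-submodules of $V_d$. Let $W$ be their union. Since $V(\aF^d)$ is a noetherian $\bk$-module, $W^n = W$ for large $n$.

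We claim that $R = \cI(W)$ as soon as $W^{\dim X} = W$. The inclusion $R \subset \cI(W)$ holds by the definition of $W$. Conversely, let $A \subset Z$ have dimension $d$, and let $w \in W(A)$. Then $w = y_A$ for some $y \in K(X+A) \subset K(X+Z)$. Since $(X+A) \cap Z = A$, the components of $y$ at all other $d$-dimensional subspaces of $Z$ are zero. Hence $R(Z)$ contains $w$, placed in the summand indexed by $A$. This proves the claim, and (b) follows with $E = V_d/W$.
\end{proof}

\subsection{Proof of the shift theorem}

\begin{proof}[Proof of Theorem~\ref{intro:shift}]
We induct on an integer $d \ge t_0(M)$. If $d = -1$ then $M = 0$. Otherwise, take $X$, $C$, $L$ and $E$ as in Proposition~\ref{prop:top}. Let $T$ and $M'$ be the kernel and the image of $\iota \colon M \to \cshift^X M$. We have three exact sequences
\begin{gather}
0 \to L \to \cshift^X M \to \cI(E) \to 0, \label{eq:one} \\
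0 \to M' \to \cshift^X M \to C \to 0, \label{eq:two} \\
0 \to T \to M \to M' \to 0. \label{eq:three}
\end{gather}
By induction, there is an $m$ such that $\Sigma^m L$ and $\Sigma^m C$ are semi-induced. So is $\Sigma^m \cI(E)$, by Lemma~\ref{lem:shift}. Apply $\Sigma^m$ to \eqref{eq:one} and \eqref{eq:two}. Proposition~\ref{prop:exact}(b) shows first that $\Sigma^m \cshift^X M$ is semi-induced, and then that $\Sigma^m M'$ is semi-induced.

Corollary~\ref{cor:generation}, applied to \eqref{eq:three}, now gives $t_0(T) \le d+m$. Let $n \ge m + d + \dim X$. Then $\Sigma^n T = 0$ by Lemma~\ref{lem:kernel}, and so $\Sigma^n M \cong \Sigma^n M'$ is semi-induced.
\end{proof}

\section{Some consequences}
\label{sec:consequences}

We continue to assume that $q$ is a unit in $\bk$.

\subsection{Local noetherianity}
The following is a special case of the theorem of \cite{PS, SS}, which needs no hypothesis on $q$. Nagpal remarked in \cite[\S 4]{VI1} that the shift theorem implies it. With the proof above, this deduction is no longer circular.

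\begin{corollary}
\label{cor:noetherian}
If $\bk$ is noetherian, then every submodule $K$ of a finitely generated $\VI$-module $M$ is finitely generated.
\end{corollary}

\begin{proof}
Some shift of $M/K$ is semi-induced, so $t_0(K) < \infty$ by Corollary~\ref{cor:generation}. Moreover, each $K(Z) \subset M(Z)$ is a finitely generated $\bk$-module.
\end{proof}

\subsection{The modified shift and the complex of semi-induced modules}
When $\dim X = 1$, the functor $\cshift^X$ is the functor $\bshift$ of \cite{VI1}. We write $\bshift^n$ for its $n$-fold iterate. Together with Theorem~\ref{intro:shift}, the next result gives all of \cite[Theorem~4.38]{VI1}.

\begin{theorem}
\label{thm:complex}
Let $\bk$ be noetherian, and let $M$ be a finitely generated $\VI$-module with $t_0(M) \le d$.
\begin{enumerate}
\item The module $\bshift^n M$ is semi-induced for all large $n$.
\item There is a complex $0 \to I^0 \to I^1 \to \dots \to I^{d+1} \to 0$ such that $I^0 = M$, the other terms are finitely generated and semi-induced, and every cohomology module vanishes in large degrees.
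\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $M \ne 0$.

(a) The functor $\bshift$ is exact, by averaging, and so it preserves semi-induced modules by Lemma~\ref{lem:cshift}. We apply $\bshift^n$ to the sequences \eqref{eq:one}--\eqref{eq:three}. By induction on $d$, the modules $\bshift^n L$ and $\bshift^n C$ are semi-induced for large $n$. By two applications of Proposition~\ref{prop:exact}(b), so is $\bshift^n M'$. Finally, $\bshift^n T$ is a quotient of $\Sigma^n T$, which we have shown to be zero for large $n$.

(b) Choose $n$ as in (a), and let $\phi$ be the composite of the maps $\iota$ in
\[ M \to \bshift M \to \dots \to \bshift^n M. \]
By Lemma~\ref{lem:shift}, each term is finitely generated in degrees $\le d$. Each arrow has a kernel that vanishes in large degrees (Corollary~\ref{cor:noetherian} and Lemma~\ref{lem:kernel}) and a cokernel generated in degrees $<d$ (Proposition~\ref{prop:top}(a)). Both properties are preserved by composition, so $\phi$ has them too.

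Put $C^0 = M$. Given $C^i$, let $\phi^i \colon C^i \to I^{i+1}$ be the map just constructed, with $C^i$ in place of $M$, and put $C^{i+1} = \coker \phi^i$. Then $t_0(C^i) \le d-i$ for $i \le d+1$, and so $C^{d+1} = 0$. The composites $I^i \to C^i \to I^{i+1}$ form a complex whose $i$th cohomology is $\ker \phi^i$.
\end{proof}

\subsection{Modules presented in finite degrees}
We no longer assume that $\bk$ is noetherian. Say that $M$ has {\bf type $(d,r)$} if $M \cong \cI(V)/K$ with $\deg V \le d$ and $t_0(K) \le r$. This is the meaning of the hypothesis in Theorem~\ref{intro:presented}.

\begin{proof}[Proof of Theorem~\ref{intro:presented}]
Fix $r$ and induct on $d$. If $d=-1$ then $M=0$. Otherwise, we follow the proof of Proposition~\ref{prop:top} with the given presentation, and keep its notation. The finiteness hypotheses were used there for two purposes: to stop the chain $W^n$, and to make the induction hypothesis apply to $C$ and $L$. We replace these two steps.

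First, $W^{r-d} = W$. Indeed, $K(\aF^n + A)$ is spanned by the $K(B)$, where $B$ runs over the subspaces of $\aF^n+A$ of dimension at most $r$. If $y \in K(B)$, then $y_A = 0$ unless $A \subset B$, and in that case $y_A \in W^{r-d}(A)$. So we may take $\dim X = r-d$.

Second, $C$ and $L$ have type $(d-1,r)$. Indeed, $\widetilde{K}$ is a quotient of $\Sigma^X K$, so $t_0(\widetilde{K}) \le r$ by Lemma~\ref{lem:shift}. This settles the case of $C$, which is the quotient of $\cI(V'')$ by the projection of $\widetilde{K}$. Next, $L = P/(P \cap \widetilde{K})$, and there is an exact sequence
\[ 0 \to P \cap \widetilde{K} \to \widetilde{K} \to \cI(W) \to 0. \]
Hence $t_0(P \cap \widetilde{K}) \le r$ by Proposition~\ref{prop:exact}(a).

By induction, the proof of Theorem~\ref{intro:shift} now applies with $m = dr$. It shows that $\Sigma^n M$ is semi-induced for $n \ge dr + d + (r-d) = (d+1)r$.
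\end{proof}

\end{document}
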